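\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ca}{\mathbf{Ca}}
\newcommand{\sph}{\mathbf S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\bq}{/\!\!/}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}
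\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Imag}{Im}

\title{Normal biquotients of corank two and three with almost positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a normal biquotient $G\bq U$ has positive curvature, then the ranks of $G$ and $U$ differ by at most one. Wilking asked whether this remains true when the curvature is positive only on part of the manifold. We show that it does not, by constructing almost positively curved normal biquotients for which the ranks differ by two and by three. The second example is a quotient of $\sph^7\times\sph^7\times\sph^7\times\sph^7$.
\end{abstract}

\maketitle

A non-negatively curved Riemannian manifold has \emph{quasi-positive curvature} if every $2$--plane at some point has positive curvature, and \emph{almost positive curvature} if such points form an open dense set. The main source of examples has been the class of \emph{normal biquotients}. These are the quotients $G\bq U$ of a compact Lie group $G$ with a bi-invariant metric by a closed subgroup $U\subset G\times G$ which acts freely. Examples can be found in Wilking \cite{Wi}, Tapp \cite{Ta1}, Kerin \cite{Ke}, DeVito and Nance \cite{DN}, DeVito and West \cite{DW} and Gao and Liu \cite{GL}.

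In all of these the \emph{corank} $\rank G-\rank U$ is zero or one. For positive curvature this is a theorem of Eschenburg \cite{Es}: when the corank is larger, a maximal torus of $G$ supplies a zero--curvature plane at a suitable point. That argument says nothing about a general point. Among the questions raised by Wilking \cite{Wi} (see also the survey of Ziller \cite{Zi}) is whether a quasi-positively curved normal biquotient must nevertheless have corank at most one. In this paper we show that the answer is no, even for almost positive curvature.

\begin{main}\label{thmA} \
\begin{enumerate}
\item Let $M^{25}$ be the quotient of $\sph^7\times\sph^7\times\sph^7\times\sph^7$ by the diagonal Hopf action of $\sph^3$. Then $M^{25}$ is diffeomorphic to a normal biquotient of corank three with almost positive curvature.
\item There is a Riemannian submersion from $M^{25}$ onto a simply connected normal biquotient $N^{18}$ of corank two with almost positive curvature. In particular, $N^{18}$ is even-dimensional and has Euler characteristic zero.
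\end{enumerate}
\end{main}

The corank is a rational homotopy invariant, being the total rank of the odd homotopy groups minus that of the even ones. It can therefore be compared with the examples which have followed the work of Brendle and Hung \cite{BH} on $\sph^2\times\sph^2$. Guo, Fang and Lu \cite{GFL} and Li and Petersen \cite{LP} have constructed positively curved metrics on $\sph^3\times\sph^3$ and $\sph^7\times\sph^7$ respectively. These manifolds have corank two, but their metrics are obtained by perturbation and, by Eschenburg's theorem, are not normal. To our knowledge, $M^{25}$ is the first manifold of corank greater than two on which any metric of quasi-positive curvature has been found. Our metrics do have zero--curvature planes, and we do not decide whether $M^{25}$ or $N^{18}$ admits positive curvature.

\begin{main}\label{thmB} \
\begin{enumerate}
\item $M^{25}$ and $N^{18}$ have the integral cohomology rings of $\sph^4\times(\sph^7)^3$ and $\sph^4\times(\sph^7)^2$ respectively, but are not homeomorphic to these products.
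\item The group $\Z_2^3$ acts freely and isometrically on $M^{25}$. Hence it is the fundamental group of a closed manifold with almost positive curvature.
\end{enumerate}
\end{main}

Our starting point is the idea with which Kerin \cite{Ke} proved that $\sph^3\backslash\Spin(8)/G_2$ is almost positively curved. The commuting pairs in $\fg_2^\perp\subset\so(8)$ form a family of dimension only six, and after a Cheeger deformation none of them is orthogonal to the $\sph^3$ orbit through a general point. The scarcity of these pairs also underlies the work of DeVito, Dom\'inguez-V\'azquez, Gonz\'alez-\'Alvaro and Rodr\'iguez-V\'azquez \cite{DDGR} on intermediate Ricci curvature.

We take two copies of $\Spin(8)/G_2$ and couple them by a Cheeger deformation \cite{Ch} along the diagonal action. The main new step is to prove that, at a general point, the zero--curvature planes of this $28$--dimensional product form a family of dimension at most eight. We then deform along $\Spin(7)\supset\dots\supset\Spin(4)$ and divide by $\Spin(3)$, which imposes too many conditions for any of the planes to survive. A coordinate chain of spin groups, combined with a dimension count for commuting compressions, was used by Gao and Liu \cite{GL} for quotients of $F_4/\Spin(8)$. Lemma \ref{flags} is an estimate of the same kind for an arbitrary commuting pair.

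Section \ref{Biqs} fixes our conventions, and Section \ref{Cayley} collects the facts we need about $\fg_2^\perp$. The biquotients are defined in Section \ref{Free}. We bound the family of zero--curvature planes of the product in Section \ref{Planes}, and prove Theorem \ref{thmA} in Section \ref{Curv}. The proof of Theorem \ref{thmB} is given in Section \ref{Top}.

\section{Normal biquotients and semi-algebraic sets}\label{Biqs}

A closed subgroup $U\subset G\times G$ acts on $G$ by $(u_1,u_2)\star g=u_1gu_2^{-1}$. If the action is free, a bi-invariant metric on $G$ induces a metric on $G\bq U$ for which the projection is a Riemannian submersion. By O'Neill's formula this metric has non-negative curvature, and the horizontal lift of a zero--curvature plane is spanned, after translation to the identity, by two commuting elements of $\fg$. The converse is a theorem of Tapp \cite{Ta2}, but we will not need it. The points which carry a zero--curvature plane form a closed set. To prove almost positivity it therefore suffices to show that this set has measure zero.

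All sets and maps in our dimension counts are real semi-algebraic. We use two standard consequences of Hardt's triviality theorem (see Bochnak, Coste and Roy \cite[Sections 2.8 and 9.3]{BCR}). Let $f\colon X\to Y$ be semi-algebraic. If all fibres of $f$ have dimension at most $k$, then $\dim X\le\dim f(X)+k$. Moreover, for $k\geq 0$, the set of $y\in Y$ with $\dim f^{-1}(y)\ge k$ has dimension at most $\dim X-k$.

For $a,b\in\R^n$ let $a\wedge b\in\so(n)$ be the map $z\mapsto\ip{a}{z}b-\ip{b}{z}a$. An element of $\so(n)$ is \emph{simple} if it has rank two, and its \emph{plane} is then its image. Two commuting simple elements either are proportional or have orthogonal planes. The \emph{weights} of $Z\in\so(8)$ are the four numbers $\lambda_j\ge0$ such that $Z$ has eigenvalues $\pm i\lambda_j$. We write $[Z]$ for the line spanned by $Z\neq 0$.

\section{The Cayley numbers, triality and the complement of $\fg_2$}\label{Cayley}

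From now on $G=\Spin(8)$, and $\fg=\so(8)$ carries a fixed bi-invariant inner product. The group $G$ acts on the Cayley numbers $\Ca=\R^8$ through $\SO(8)$, and we regard $G_2=\operatorname{Aut}(\Ca)$ as a subgroup of $G$. The following facts are standard; see Adams \cite{Ad}.

\begin{itemize}
\item $G_2$ is transitive on orthonormal pairs in $\Imag\Ca$.
\item The two half-spin representations identify $\cS:=G/G_2$ with $\sph^7\times\sph^7$. The centre of $G$ acts by independent signs on the two factors.
\item There is an automorphism $\tau$ of $G$ of order three which fixes $G_2$ pointwise. It cyclically permutes three conjugacy classes of lines in $\fg$: those spanned by simple elements, and those spanned by orthogonal complex structures of either orientation.
\end{itemize}

For $v\in\Imag\Ca$ define $J_v\in\so(8)$ by $J_v(1)=0$ and $J_v(z)=\Imag(vz)$ for $z\in\Imag\Ca$. Then
$$\fg_2^\perp=\{1\wedge w+J_v \mid v,w\in\Imag\Ca\}.$$
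Part (ii) of the next lemma is due to Kerin \cite[Section 4]{Ke}. We include his rank argument for completeness.

\begin{lem}\label{basic} \
\begin{enumerate}
\item Let $Z=1\wedge w+J_v$. If $v$ and $w$ are linearly dependent, then $Z$ has weights $(|w|,|v|,|v|,|v|)$. Otherwise its weights are $(\lambda,|v|,|v|,\mu)$ with $\lambda>|v|>\mu$, and the $(-|v|^2)$--eigenspace of $Z^2$ is orthogonal to $1$. In both cases the weights determine $|v|$, $|w|$ and $|\ip{v}{w}|$.
\item The two-dimensional abelian subalgebras of $\fg$ contained in $\fg_2^\perp$ are the spaces $\Span\{1\wedge u,J_u\}$, where $u\in\Imag\Ca$ is a unit vector.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ be a quaternion subalgebra containing $v$ and $w$. Then $Z$ preserves $H$ and $H^\perp$, and $Z^2=-|v|^2$ on $H^\perp$. The weights $\lambda\ge\mu$ of $Z|_H$ satisfy $\lambda^2+\mu^2=|v|^2+|w|^2$ and, by computing the Pfaffian, $\lambda\mu=|\ip{v}{w}|$. Thus
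$$(\lambda^2-|v|^2)(\mu^2-|v|^2)=\ip{v}{w}^2-|v|^2|w|^2,$$
and (i) follows.

Suppose that $1\wedge w+J_v$ and $1\wedge w'+J_{v'}$ are independent and commute. The $\so(7)$ component of their bracket gives $[J_v,J_{v'}]=-w\wedge w'$. If $a,b\in\Imag\Ca$ are orthonormal, then $J_a$ and $J_b$ are anticommuting complex structures on the orthogonal complement of the subalgebra generated by $a$ and $b$. So $[J_v,J_{v'}]$ has rank at least four when $v,v'$ are independent, whereas $w\wedge w'$ has rank at most two. Hence $v,v'$ are dependent, and so are $w,w'$. The span therefore has a basis $1\wedge w_0$, $J_{v_0}$. These commute exactly when $J_{v_0}w_0=0$, that is, when $v_0$ and $w_0$ are parallel.
\end{proof}

For $p=gG_2\in\cS$ put
$$x_p=g\cdot1\in\R^8,\qquad \fn_p=\Ad_g(\fg_2^\perp).$$
The automorphism $\tau$ acts on $\cS$ and maps $\fn_p$ to $\fn_{\tau p}$. By Lemma \ref{basic}(i), the plane of any simple element of $\fn_p$ contains $x_p$.

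We call $\Span\{P,J\}\subset\fg$ a \emph{flat} if $P$ is a rotation through $\pi/2$ of a $2$--plane $\Pi\subset\R^8$ and $J$ is an orthogonal complex structure on $\Pi^\perp$, both extended by zero. The flats form a manifold of dimension $12+6=18$. By Lemma \ref{basic}(ii), the two-dimensional abelian subspaces of $\fn_p$ are flats with $x_p\in\Pi$, they form a family of dimension six, and any two of them meet only in $0$.

A non-zero element $Z=1\wedge w+J_v$, or any conjugate of it, is said to be
\begin{itemize}
\item of \emph{type I} if $v$ and $w$ are independent;
\item of \emph{type II} if they are dependent, $v\ne0$ and $|v|\ne|w|$;
\item of \emph{type III} otherwise, that is, if $Z$ is simple or a multiple of a complex structure.
\end{itemize}
The type can be read off from the weights. Elements of type I have rank at least six and lie in no flat. Let $m$ be the number of parameters on which the conjugacy class of $[Z]$ depends, and let $d=\dim\{p\in\cS\mid Z\in\fn_p\}$. Then we have:
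\begin{equation}\label{table}
\begin{array}{c|c|c|c|c|c}
\text{type}&\text{centraliser in }\fg&\dim\Ad_G Z&m&d&m+d\\ \hline
\text{I}&\so(2)\oplus\so(2)\oplus\fu(2)&22&2&3&5\\
\text{II}&\so(2)\oplus\fu(3)&18&1&2&3\\
\text{III}&\so(2)\oplus\so(6)\ \text{or}\ \fu(4)&12&0&8&8
\end{array}
\end{equation}
Only the values of $d$ need comment. By Lemma \ref{basic}(i), the orbit $\Ad_GZ$ meets $\fg_2^\perp$ in finitely many $G_2$ orbits. These have dimension $k=11$ for type I and $k=6$ for the other types. Counting the pairs $(p,W)$ with $W\in\fn_p\cap\Ad_GZ$ in two ways gives $14+k=\dim\Ad_GZ+d$.

Every flat contains elements of type II. So a given flat lies in $\fn_p$ only for a set of $p$ of dimension at most two.

\section{Free isometric actions}\label{Free}

Fix an orthonormal basis $e_1,\dots,e_8$ of $\Ca$ with $e_8=1$. Let $K_j\cong\Spin(j)$ be the subgroup of $G$ covering the rotations of $\Span\{e_1,\dots,e_j\}$, and let $Z_{\fk_j}$ denote the orthogonal projection of $Z\in\fg$ to its Lie algebra $\fk_j$. Set
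\begin{align*}
\widehat G&=G\times G\times K_8\times K_7\times\dots\times K_4,\\
U&=G_2\times G_2\times K_8\times K_7\times\dots\times K_4\times K_3.
\end{align*}
We give each factor of $\widehat G$ the bi-invariant metric induced from $\fg$, and let $(h_1,h_2,a_8,\dots,a_3)\in U$ act by
\begin{multline}\label{action}
(g_1,g_2,k_8,\dots,k_4)\longmapsto\\
(a_8g_1h_1^{-1},\ a_8g_2h_2^{-1},\ a_7k_8a_8^{-1},\ a_6k_7a_7^{-1},\ \dots,\ a_3k_4a_4^{-1}).
\end{multline}
This exhibits $U$ as a subgroup of $\widehat G\times\widehat G$, and
$$\rank\widehat G-\rank U=(4+4)-(2+2+1)=3.$$

\begin{lem}\label{free}
The action \eqref{action} is free, and $\widehat G\bq U\cong K_3\backslash(\cS\times\cS)\cong M^{25}$.
\end{lem}

\begin{proof}
Every orbit meets the set where $k_8=\dots=k_4=e$. An element of $U$ maps a point of this set back into it exactly when $a_8=\dots=a_3$. We are thus reduced to the diagonal action of $K_3$ on $\cS\times\cS$. Each half-spin representation of $G$ restricts to $K_3=\sph^3$ as $\HH\oplus\HH$. Hence this is the diagonal Hopf action on $(\sph^7)^4$, which is free.
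\end{proof}

We give $M^{25}$ the metric of this normal biquotient. Replacing the second copy of $G_2$ in $U$ by the larger group $K_7$ yields an action which is still free, since $K_3$ acts freely on the first copy of $\cS$. The quotient is a normal biquotient of corank two,
$$N^{18}:=K_3\backslash(\cS\times G/K_7)=\sph^3\backslash(\sph^7\times\sph^7\times\sph^7).$$
Here $\sph^3$ acts on the last sphere through $\SO(3)\subset\SO(8)$. Both $M^{25}$ and $N^{18}$ are simply connected, and the natural map $M^{25}\to N^{18}$ is a Riemannian submersion.

Let $\pi_1,\pi_2\colon\fg\oplus\fg\to\fg$ be the projections and let $s=\pi_1+\pi_2$. We call a $2$--plane $\sigma\subset\fn_p\oplus\fn_{p'}$ \emph{admissible at} $(p,p')$ if $\pi_1(\sigma)$, $\pi_2(\sigma)$ and $s(\sigma)$ are all abelian.

\begin{lem}\label{zero}
If $M^{25}$ has a zero--curvature plane at the image of $(p,p')\in\cS\times\cS$, then there is an admissible plane $\sigma$ at $(p,p')$ such that
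\begin{equation}\label{chain}
s(\sigma)_{\fk_j}\ \text{is abelian for } 4\le j\le8,\qquad s(\sigma)_{\fk_3}=0.
\end{equation}
\end{lem}

\begin{proof}
Write $p=g_1G_2$ and $p'=g_2G_2$. After right-translation to the identity, the vertical vectors at $(g_1,g_2,e,\dots,e)$ are
$$(A_8-\Ad_{g_1}B_1,\ A_8-\Ad_{g_2}B_2,\ A_7-A_8,\ \dots,\ A_3-A_4),$$
with $B_i\in\fg_2$ and $A_j\in\fk_j$. A vector $(X_1,X_2,W_8,\dots,W_4)$ is orthogonal to all of these if and only if
$$X_1\in\fn_p,\qquad X_2\in\fn_{p'},\qquad W_j=(X_1+X_2)_{\fk_j},\qquad (X_1+X_2)_{\fk_3}=0.$$
In particular, a horizontal vector is determined by $(X_1,X_2)$. The horizontal lift of a zero--curvature plane is abelian in every factor, so its projection $\sigma$ to the first two factors has the required properties.
\end{proof}

\section{Admissible planes}\label{Planes}

In this section we bound the set of admissible planes at a general point of the $28$--dimensional manifold $\cS\times\cS$. We work over the open dense, $\tau$--invariant set
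$$\cU=\{(p,p')\in\cS\times\cS\mid\ip{x_{\tau^ip}}{x_{\tau^ip'}}\ne0\ \text{for } i=0,1,2\}.$$

\begin{lem}\label{lines}
The set of quadruples $(p,p',[Z],[Z'])$ with $(p,p')\in\cU$, $Z\in\fn_p$, $Z'\in\fn_{p'}$ and $[Z,Z']=0$ has dimension at most $35$.
\end{lem}

\begin{proof}
Fix the types of $Z$ and $Z'$, and let $c$ be a lower bound for the dimension of the common centraliser of the pairs which occur. A commuting pair is conjugate into a fixed Cartan subalgebra. Hence $c=4$ is always allowed, and the commuting pairs of lines in two given conjugacy classes form finitely many $G$ orbits. In the notation of \eqref{table}, the part of our set with the given types therefore has dimension at most
$$28-c+(m+d)+(m'+d').$$
With $c=4$ this is at most $35$, unless one element has type III and the other has type I or III.

In these remaining cases we may exchange the two factors and apply a power of $\tau$, so that $Z$ is simple. Its plane $\Pi$ contains $x_p$ and is invariant under $Z'$.

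Suppose that $Z'$ has type I. The plane $\Pi$ lies in a single eigenspace of $(Z')^2$. By Lemma \ref{basic}(i), the four-dimensional eigenspace is orthogonal to $x_{p'}$, so it cannot contain $x_p$. Thus $\Pi$ is one of the two-dimensional eigenspaces, and everything which commutes with $Z'$ commutes with $Z$. We may take $c=6$, and the bound is $28-6+8+5=35$.

Suppose that $Z'$ has type III. If $Z'$ is simple, then its plane contains $x_{p'}$ and is not orthogonal to $\Pi$, so $[Z']=[Z]$. Otherwise $Z'$ is a multiple of a complex structure, and the common centraliser is $\fu(1)\oplus\fu(3)$. We may take $c=10$, and the bound is $34$.
\end{proof}

\begin{lem}\label{graphs}
The set of triples $(p,p',\sigma)$, where $(p,p')\in\cU$ and $\sigma$ is an admissible plane on which $\pi_1$ and $\pi_2$ are both injective, has dimension at most $35$.
\end{lem}

\begin{proof}
The projections of $\sigma$ are flats $\fa=\Span\{P,J\}$ and $\fa'=\Span\{P',J'\}$. Their planes $\Pi\ni x_p$ and $\Pi'\ni x_{p'}$ are not orthogonal. We may write
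$$\sigma=\Span\{(P,A),(J,B)\},$$
where $A,B$ is a basis of $\fa'$. Since $s(\sigma)$ is abelian,
\begin{equation}\label{lax}
[P,B]=[J,A].
\end{equation}
The flat $\fa'$ depends on $18$ parameters, and each of $p$, $p'$ depends on at most two once the flats are known. It therefore suffices to fix $\fa'$ and show that the solutions $(\Pi,J,A,B)$ of \eqref{lax} form a set of dimension at most $13$.

For $C\in\fa'$ let $\widehat C\colon\Pi\to\Pi^\perp$ be the restriction of $C$ followed by orthogonal projection. Apply \eqref{lax} to vectors in $\Pi$ and project to $\Pi^\perp$. This gives $J\widehat A=-\widehat BP$, and hence
\begin{equation}\label{hat}
\widehat B=J\widehat AP,\qquad J\widehat B=-\widehat AP.
\end{equation}
The space $V=\widehat A(\Pi)+\widehat B(\Pi)$ depends only on $\Pi$ and $\fa'$. By \eqref{hat} it is $J$--invariant, so it has dimension $0$, $2$ or $4$. Moreover, $J|_V$ is determined by $P$, $A$ and $B$.

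Put $q_C(y)=|\widehat Cy|^2$ for $y\in\Pi$. By \eqref{hat} we have $q_B(y)=q_A(Py)$. Also $\ip{\widehat Ay}{\widehat By}=\omega(y,Py)$, where $\omega(y,z)=\ip{\widehat Ay}{J\widehat Az}$ is an alternating form on $\Pi$. Consequently
\begin{gather}
\tr q_A=\tr q_B,\label{trace}\\
q_A(y)+q_B(y)\ \text{ and }\ \ip{\widehat Ay}{\widehat By}\ \text{ are constant multiples of }|y|^2.\label{conf}
\end{gather}
If $V\ne0$, then $C\mapsto\tr q_C$ is a non-zero quadratic form on $\fa'$. For fixed $\Pi$, equation \eqref{trace} then confines $(A,B)$ to a set of dimension at most three.

\smallskip\noindent\emph{Case 1: $V=0$.} Here $0\ne P'(\Pi)\subset\Pi\cap\Pi'$. As $\Pi$ is $P'$--invariant, it follows that $\Pi=\Pi'$. There are six parameters for $J$ and four for $(A,B)$, making $10$ in all.

\smallskip\noindent\emph{Case 2: $\dim V=2$.} The space $W=\Pi+P'(\Pi)+J'(\Pi)=\Pi\oplus V$ has dimension four. Let $\Pi_1$ be the projection of $\Pi$ to $(\Pi')^\perp$. The projection of $W$ to $(\Pi')^\perp$ has image $\Pi_1+J'(\Pi_1)$, and its kernel contains $P'(\Pi)\ne0$. This image is $J'$--invariant and has dimension at most three, so it lies in a $J'$--complex line $\ell$. Thus $\Pi\subset\Pi'\oplus\ell$, and $\Pi$ depends on at most $4+4=8$ parameters. There are at most three for $(A,B)$. The complex structure $J$ is known on $V$, and on the four-dimensional complement of $V$ in $\Pi^\perp$ it depends on two parameters. The total is at most $13$.

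\smallskip\noindent\emph{Case 3: $\dim V=4$.} Now $(\Pi,A,B)$ determines $J$ up to finitely many choices. Consider the quadratic form $Q(y)=|P'y|^2$ on $\Pi$.

If $Q$ is a multiple of $|y|^2$, then it is a non-zero multiple, and $\Pi$ is the graph of a linear map $\Pi'\to(\Pi')^\perp$ which is a multiple of an isometric embedding. Such maps depend on $9+1=10$ parameters. With three for $(A,B)$, the total is at most $13$.

Suppose that $Q$ is not a multiple of $|y|^2$. Write $A=a_1P'+a_2J'$ and $B=b_1P'+b_2J'$. The numbers $\alpha=\ip{P'y}{Py}$ and $\beta=\ip{J'y}{Py}$ do not depend on the unit vector $y\in\Pi$. The $\Pi$ component of $Ay$ is $(a_1\alpha+a_2\beta)Py$, and similarly for $By$. Since $P'y\perp J'y$ and $|J'y|^2=|y|^2-Q(y)$, we obtain
\begin{equation}\label{gram}
\begin{split}
\ip{\widehat Ay}{\widehat By}={}&(a_1b_1-a_2b_2)\,Q(y)\\
&+\bigl(a_2b_2-(a_1\alpha+a_2\beta)(b_1\alpha+b_2\beta)\bigr)|y|^2.
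\end{split}
\end{equation}
The same formula, with two equal arguments, computes $q_A$ and $q_B$. Hence \eqref{conf} gives
$$a_1b_1=a_2b_2,\qquad a_1^2+b_1^2=a_2^2+b_2^2,$$
that is, $(a_1\pm b_1)^2=(a_2\pm b_2)^2$. The solutions $(a_1,b_1)=\pm(a_2,b_2)$ make $A$ and $B$ dependent. Therefore $(b_1,b_2)=\pm(a_2,a_1)$ with $a_1^2\ne a_2^2$, and $(A,B)$ depends on two parameters. From \eqref{gram} we now find
$$\tr q_A-\tr q_B=2(a_1^2-a_2^2)\bigl(\tr Q-1-\alpha^2+\beta^2\bigr).$$
So \eqref{trace} says that $\tr Q=1+\alpha^2-\beta^2$. This is an algebraic equation on the Grassmannian of $2$--planes in $\R^8$. It is non-trivial, since it fails for a plane $\Pi\subset(\Pi')^\perp$ with $J'(\Pi)\perp\Pi$. Thus $\Pi$ depends on at most $11$ parameters, and the total is again at most $13$.
\end{proof}

\begin{prop}\label{generic}
For all $(p,p')$ outside a subset of $\cS\times\cS$ of dimension less than $28$, the following hold.
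\begin{enumerate}
\item The admissible planes form a set of dimension at most $8$. Those for which $s(\sigma)$ is two-dimensional and spanned by two simple elements form a set of dimension at most $7$.
\item No admissible plane has $s(\sigma)=0$. Those with $\dim s(\sigma)=1$ form a set of dimension at most $2$, and those for which $s(\sigma)$ is spanned by one simple element form a set of dimension at most $1$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{table}, the set of triples $(p,p',[Z])$ with $Z\in\fn_p\cap\fn_{p'}$ of a given type has dimension $\dim\Ad_GZ+m+2d$. This equals $30$, $23$ and $28$ for types I, II and III respectively. Combining this with Lemmas \ref{lines} and \ref{graphs}, we may discard a set of dimension less than $28$ and assume that $(p,p')\in\cU$ satisfies:
\begin{itemize}
\item[(a)] the commuting pairs $([Z],[Z'])$ with $Z\in\fn_p$ and $Z'\in\fn_{p'}$ form a set of dimension at most $7$;
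\item[(b)] the admissible planes on which $\pi_1$ and $\pi_2$ are injective form a set of dimension at most $7$;
\item[(c)] among the lines in $\fn_p\cap\fn_{p'}$, those of type I form a set of dimension at most $2$, none has type II, and finitely many have type III.
\end{itemize}

To prove (i), we sort the admissible planes by the ranks of $\pi_1|_\sigma$ and $\pi_2|_\sigma$. For ranks $(2,0)$ and $(0,2)$ the plane is a flat in one summand, and these depend on six parameters. Ranks $(1,1)$ are covered by (a), and ranks $(2,2)$ by (b). By symmetry it remains to treat ranks $(2,1)$. In this case
$$\sigma=\Span\{(Y,0),(X,Z')\},\qquad Z'\ne0,$$
where $X$ and $Y$ span a flat $\fa=\Span\{P,J\}\subset\fn_p$. As $s(\sigma)$ is abelian, $[Y,Z']=0$. The pair $([Y],[Z'])$ depends on at most seven parameters by (a), and it determines $\fa$. Once $Z'$ has been normalised, $\sigma$ is fixed by the class of $X$ in the line $\fa/\R Y$. This gives at most eight parameters.

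Suppose in addition that $s(\sigma)$ is two-dimensional and spanned by two simple elements. Then all its elements have rank at most four. The non-zero elements of $\fa$ have rank $2$, $6$ or $8$, so we may take $Y=P$ and $X=cJ$. One of the two simple elements is then a multiple of $P$, and the plane of the other lies in $\Pi^\perp$. Hence $(cJ+Z')|_{\Pi^\perp}$ has rank two. Since $J$ has rank six, this happens for at most one value of $c$. The eighth parameter is therefore lost, which proves (i).

For (ii), suppose that $\dim s(\sigma)\le1$. Then $\sigma$ contains a vector $(Z,-Z)$ with $0\ne Z\in\fn_p\cap\fn_{p'}$, and every $(Y_1,Y_2)\in\sigma$ satisfies $[Y_i,Z]=0$.

If $Z$ has type I, then $Y_i\in\R Z$ by Lemma \ref{basic}(ii). Thus $\sigma=\R Z\oplus\R Z$, and $s(\sigma)=\R Z$ is non-zero and contains no simple element. By (c), these planes form a set of dimension at most two.

Otherwise $[Z]$ is one of finitely many lines of type III. Then $\sigma\subset\fa\oplus\fa'$, where $\fa\subset\fn_p$ and $\fa'\subset\fn_{p'}$ are the flats containing $Z$. We have $\fa\ne\fa'$, because $\fn_p\cap\fn_{p'}$ contains no element of type II. So $s$ identifies $(\fa\oplus\fa')/\R(Z,-Z)$ with the three-dimensional space $\fa+\fa'$. It follows that $s(\sigma)$ is a line in $\fa+\fa'$, and that this line determines $\sigma$. Such lines form a projective plane. The simple ones form a proper algebraic subset of it, since $\fa$ contains elements of rank six.
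\end{proof}

\section{Almost positive curvature on $M^{25}$ and $N^{18}$}\label{Curv}

It remains to measure how restrictive \eqref{chain} is. Let $\fb\subset\so(n)$, $n\ge3$, be an abelian subalgebra. Call an orthonormal basis $(f_1,\dots,f_n)$ of $\R^n$ \emph{$\fb$--degenerate} if the orthogonal projection of $\fb$ to $\so(\Span\{f_1,\dots,f_j\})$ is abelian for $4\le j\le n$ and zero for $j=3$. Let $D(\fb)\subset\mathrm O(n)$ be the set of such bases. We give the empty set infinite codimension.

\begin{lem}\label{flags} \
\begin{enumerate}
\item If $\dim\fb=1$, then $D(\fb)$ has codimension at least $2$. The codimension is at least $3$ unless $\fb$ is spanned by a simple element.
\item If $\dim\fb=2$, then $D(\fb)$ has codimension at least $n$. The codimension is at least $n+1$ unless $\fb$ is spanned by two simple elements.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $Z$ span $\fb$ and have rank $r$. A basis is degenerate exactly when the $2$--form $\ip{Z\,\cdot}{\cdot}$ vanishes on $E=\Span\{f_1,f_2,f_3\}$. This amounts to three equations on the Grassmannian of $3$--planes.

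Consider first a solution with $\dim(E\cap\ker Z)\le1$. We may choose the basis of $E$ so that $Zf_2$ and $Zf_3$ are independent. Both vectors are orthogonal to $E$. Moving $f_1$ in these two directions changes $\ip{Zf_2}{f_1}$ and $\ip{Zf_3}{f_1}$ independently, and leaves $\ip{Zf_3}{f_2}$ fixed. Moving $f_2$ in the direction $Zf_3$ changes $\ip{Zf_3}{f_2}$. So the three equations have independent differentials, and these solutions have codimension three.

The $3$--planes with $\dim(E\cap\ker Z)\ge2$ depend on at most $2(n-r-2)+(n-3)$ parameters. Their codimension is thus at least $2r-2$, which proves (i).

(ii) We use induction on $n$. The case $n=3$ is vacuous, so let $n\geq 4$. The elements of $\fb$ can be put simultaneously into block-diagonal form. Hence only finitely many subspaces occur as kernels or images of non-zero elements of $\fb$, and each such kernel has codimension at least two.

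Consider a degenerate basis and put $f=f_n$. Write $Z\in\fb$ as $Z^f+f\wedge Zf$, with $Z^f\in\so(f^\perp)$. The subspace $\fb^f=\{Z^f\mid Z\in\fb\}$ is abelian, and $(f_1,\dots,f_{n-1})$ is $\fb^f$--degenerate.

Suppose that $\dim\fb^f=2$. For $Z,W\in\fb$, the $\so(f^\perp)$ component of $[Z,W]=0$ reads $[Z^f,W^f]+Zf\wedge Wf=0$. So $Zf$ and $Wf$ are dependent, and $f$ lies in the kernel of a non-zero element of $\fb$. This is a condition of codimension at least two on $f$. By induction, the remaining vectors satisfy a condition of codimension at least $n-1$. The total is at least $n+1$.

Suppose instead that $\dim\fb^f\le1$. Then $\fb$ contains a simple element $T=f\wedge w$. Thus $f$ lies in one of finitely many $2$--planes, which is a condition of codimension $n-2$. Every element of $\fb$ preserves the plane of $T$, so there is a non-zero $Z\in\fb$ which vanishes on this plane. Then $Z^f=Z$ spans $\fb^f$. By (i), the remaining vectors satisfy a condition of codimension at least two, and at least three if $Z$ is not simple. Since $\fb=\Span\{T,Z\}$, this completes the induction.
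\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\cZ\subset\cS\times\cS$ be the set of points at which there is an admissible plane satisfying \eqref{chain}. Fix a pair $(p,p')$ as in Proposition \ref{generic}, and let $g\in G$. The admissible planes at $(gp,gp')$ are the planes $\Ad_g\sigma$, where $\sigma$ is admissible at $(p,p')$. Moreover, $\Ad_g\sigma$ satisfies \eqref{chain} exactly when the basis $(g^{-1}e_1,\dots,g^{-1}e_8)$ is $s(\sigma)$--degenerate. Proposition \ref{generic} and Lemma \ref{flags} give the following bounds.
$$
\begin{array}{l|c|c}
s(\sigma)&\text{dimension of the set of }\sigma&\operatorname{codim}D(s(\sigma))\\ \hline
\text{a line, simple}&\le1&\ge2\\
\text{any other line}&\le2&\ge3\\
\text{a plane with a simple basis}&\le7&\ge8\\
\text{any other plane}&\le8&\ge9
\end{array}
$$
In every row the codimension exceeds the dimension. Therefore the set $\{g\in G\mid(gp,gp')\in\cZ\}$ has dimension at most $27$.

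This holds for almost every $(p,p')$, so $\{(g,p,p')\mid(gp,gp')\in\cZ\}$ has measure zero in $G\times\cS\times\cS$. The diffeomorphism $(g,p,p')\mapsto(g,gp,gp')$ carries this set onto $G\times\cZ$. Hence $\cZ$ has measure zero. By Lemma \ref{zero}, so does the set of points of $M^{25}$ which carry a zero--curvature plane. Together with Lemma \ref{free}, this proves (i).

If $N^{18}$ has a zero--curvature plane at some point, then O'Neill's formula shows that $M^{25}$ has one at every point of the fibre above it. Such points of $N^{18}$ therefore also form a set of measure zero. Finally, $\chi(N^{18})=0$ because $N^{18}$ is an $\sph^7$--bundle over $K_3\backslash\cS$. This proves (ii).
\end{proof}

\section{Topology of $M^{25}$ and $N^{18}$}\label{Top}

Let $\xi$ and $\eta$ be the real vector bundles over $\sph^4$ associated to the Hopf bundle $\sph^7\to\sph^4$ by the representations $\HH$ and $\Imag\HH$ of $\sph^3$. Project $M^{25}$ and $N^{18}$ to $\sph^3\backslash\sph^7=\sph^4$ by means of the first sphere. Then $M^{25}$ is the fibre product of three copies of the sphere bundle of $\xi\oplus\xi$. Likewise, $N^{18}$ is the fibre product of the sphere bundles of $\xi\oplus\xi$ and $\eta\oplus\R^5$.

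\begin{proof}[Proof of Theorem \ref{thmB}]
(i) A vector bundle of rank eight over $\sph^4$ has vanishing Euler class. So its sphere bundle carries a class of degree seven which restricts to a generator on each fibre. By the Leray--Hirsch theorem, the cohomology of each fibre product is a free module over $H^*(\sph^4;\Z)$, with a basis given by the products of distinct classes of this kind. In particular it is torsion-free, so these odd-dimensional classes have square zero. The cohomology rings are therefore those of the stated products.

Let $t$ be the fundamental weight of $\sph^3$. Then $t^2$ generates $H^4(B\sph^3;\Z)$ and pulls back to a generator $u$ of $H^4(\sph^4;\Z)$. The representation $\HH$ has positive weights $t,t$, and $\Imag\HH$ has the single positive weight $2t$. Hence $p_1(\xi)=2u$ and $p_1(\eta)=4u$. The tangent bundles of $M^{25}$ and $N^{18}$ are stably isomorphic to the pull-backs of $6\xi$ and $2\xi\oplus\eta$ respectively, so
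$$p_1(M^{25})=12u,\qquad p_1(N^{18})=8u.$$
Rational Pontrjagin classes are homeomorphism invariants, by Novikov \cite{No}, and they vanish for a product of spheres. This proves (i).

(ii) Multiplying the first two factors of $\widehat G$ by central elements of $G$ gives isometries which commute with \eqref{action}. The induced isometries of $M^{25}$ are
$$[y_1,y_2,y_3,y_4]\longmapsto[\varepsilon_1y_1,\varepsilon_2y_2,\varepsilon_3y_3,\varepsilon_4y_4],\qquad y_i\in\sph^7,\ \varepsilon_i=\pm1.$$
If such a map has a fixed point, then some $q\in\sph^3$ satisfies $qy_i=\varepsilon_iy_i$ for every $i$. The Hopf action is free, so $q=\varepsilon_i$ for every $i$, and the map is the identity. Thus $\Z_2^4/\{\pm1\}\cong\Z_2^3$ acts freely and isometrically on the simply connected manifold $M^{25}$. The quotient has almost positive curvature by Theorem \ref{thmA}.
\end{proof}

\end{document}
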